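\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\Fs}{\mathsf{F}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\as}{\mathsf{a}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\qb}{\mathbf{q}}
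\newcommand{\vir}{\mathrm{vir}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\hilb}{\mathrm{Hilb}}
\newcommand{\ov}{\overline}
\newcommand{\pexp}[1]{\mathrm{PExp}\left(#1\right)}
\newcommand{\dg}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}

\title{K-Theoretic Donaldson--Thomas Theory of
$[\mathbb{C}^2/\mu_r]\times\mathbb{C}$ and Cancellation of Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Thimm's formula for the equivariant K-theoretic
degree $0$ Donaldson--Thomas series of $[\C^2/\mu_r]\times\C$. The proof uses
no factorization, degeneration or wall-crossing. It also does not assume
Nekrasov's formula for $\C^3$, which we obtain on the way. Closing up one
coordinate axis to an orbifold projective line controls the poles of the
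series, and Macdonald's Cauchy identity computes one of its limits. Together
these two facts determine the series.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Orbifold Donaldson--Thomas Theory}

Let $\mu_r$ act on $\C^3$ with weights $(1,-1,0)$ and let $\Xc=[\C^3/\mu_r]$.
The class of a $0$-dimensional substack of $\Xc$ is a vector
$\nb=(n_0,\dots,n_{r-1})$, which lists the multiplicities of the characters of
$\mu_r$ in its structure sheaf. The Hilbert scheme $\hilb^\nb(\Xc)$ has a
twisted virtual structure sheaf
\[
  \widehat{\Oc}^\vir=(-1)^{n_0}\,\Oc^\vir\otimes\Kc_\vir^{1/2}
\]
in the sense of \cite{NO16}, where we include a sign as in \cite{Thi24}. It is
equivariant for the torus $\Ts=(\C^*)^3$, which acts on $\C^3$ with weights
$t=(t_1,t_2,t_3)$. The K-theoretic degree $0$ Donaldson--Thomas (DT) series of
$\Xc$ is
\[
  \Zs_r(t;\qb)\coloneqq\sum_{\nb}q_0^{n_0}\cdots q_{r-1}^{n_{r-1}}\,
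  \chi\left(\hilb^\nb(\Xc),\widehat{\Oc}^\vir\right).
\]

\subsubsection{Main Result}

Throughout we write $\kappa=t_1t_2t_3$, $q=q_0\cdots q_{r-1}$,
$q_{[i,j]}=q_i\cdots q_j$ and $[w]=w^{1/2}-w^{-1/2}$.

\begin{theorem*}[Theorem \ref{thm:main}]
For every $r\geq1$ we have $\Zs_r=\pexp{\Fs_r+\Fs_r^\col}$, where
\begin{align*}
  \Fs(t_1,t_2,t_3)&\coloneqq
    \frac{[t_2t_3][t_1t_3][t_1t_2]}{[t_1][t_2][t_3]}\,
    \frac{1}{[\kappa^{1/2}q][\kappa^{1/2}q^{-1}]},\\
  \Fs_r&\coloneqq\sum_{k=0}^{r-1}
    \Fs\left(t_1^{r-k}t_2^{-k},\,t_1^{-r+k+1}t_2^{k+1},\,t_3\right),\\
  \Fs_r^\col&\coloneqq\frac{[t_1t_2]}{[t_3]}\,
    \frac{1}{[\kappa^{1/2}q][\kappa^{1/2}q^{-1}]}
    \sum_{0<i\leq j<r}\left(q_{[i,j]}+q_{[i,j]}^{-1}\right).
\end{align*}
\end{theorem*}

The formula is a conjecture of Cirafici \cite{Cir22}, see also \cite{CKM23},
and a theorem of Thimm \cite[Theorem 5.1]{Thi24}. The case $r=1$ is Nekrasov's
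formula, first proved by Okounkov \cite{Oko17}. Our contribution is the proof.

\subsubsection{Earlier Proofs}

For $r\geq2$, the only earlier proof we know of is Thimm's. He extends
Okounkov's factorizable sheaves to orbifolds, compares the factorizations on
$\Xc$ and on its crepant resolution, and inserts Nekrasov's formula for the
resolution. He then finishes with rigidity, the index computation of
\cite[Appendix A]{NO16} and Young's vertex operators \cite{You10}.

Nekrasov's formula is also a specialization of the corresponding formula for
$\C^4$. That formula has been proved by factorization \cite{KR25}, by
degeneration and a quantum difference equation \cite{Liu26}, and by
cohomological Hall algebras \cite{Cao26}. For $[\C^4/\mu_r]$, the
cohomological invariants are computed by degeneration in \cite{Liu25}.

We use none of these results. Our inputs are the foundations of the theory,
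listed in Section \ref{sec:moduli}, and the tableau formula and Cauchy identity
for Macdonald polynomials, stated in Section \ref{sec:macdonald}.

\subsection{Strategy}

Let $\Es_r$ be the difference of the ordinary logarithms of the two sides of
the theorem. Its coefficients are rational functions of $t$. We fix $t_3$ and
$\kappa$, and show that in the one remaining variable these functions have no
poles and vanish at $0$ and $\infty$. We never need to know in advance that
$\Zs_r$ has a plethystic structure.

\subsubsection{Closing an Axis}

Poles of $\Zs_r$ come from points escaping along a coordinate axis. In Section
\ref{sec:poles} we close up the first axis by gluing one copy of $\C^3$ to
$\Xc$. The DT series of the resulting orbifold is a product $\Zs_r\cdot\Zs_1$,
and it has no poles at roots of unity in $t_1$. So the poles of $\Es_r$ in
$t_1$ are cancelled by those of $\Es_1$.

The link between poles and non-compact directions is well known, see
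\cite{NO16,Arb21}. Determining a degree $0$ series from the poles of an
auxiliary geometry goes back to \cite{MNOP06b}, and \cite{Liu25} compares toric
compactifications for this purpose. Both of these papers also need relative
and rubber invariants, which we avoid.

\subsubsection{Macdonald Slicing}

In Section \ref{sec:limit} we send $t_1\to\infty$ and $t_2\to0$. Unlike
\cite{Oko17,Thi24}, we keep $t_3$ finite, so the poles in $t_3$ need no
separate study. The weight of a plane partition becomes a product of Pieri
coefficients of its diagonal slices, and the Cauchy identity evaluates the sum.

Diagonal slicing is the method of \cite{OR03}. It is used with colors in
\cite{You10} and with Macdonald weights in \cite{Vul09}. The observation that a
limit of the series of $\C^3$ is a Macdonald deformation of MacMahon's function
appears in \cite[\S3.6]{KN25}. We prove the version we need directly, one fixed
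point at a time.

\subsubsection{Rigidity}

The two steps above reduce the theorem to $r=1$. In that case we close the axis
in two different ways. Comparing them shows that the polar parts of $\Es_1$ in
$t_1$ are invariant under the shear $t_2\mapsto t_1t_2$. This forces the poles
to be simple and makes the double residues $\mathrm{GL}_2(\Z)$-invariant. The
Euclidean algorithm then moves every double residue to the locus $t_1t_2=1$,
where it vanishes. This argument is given in Section \ref{sec:rigidity}, and we
have not seen it elsewhere.

\section{Setup}

A bar denotes the involution $t_i\mapsto t_i^{-1}$. For a virtual character
$A=\sum_w m_w w$ we write $\rk A=\sum_w m_w$ and
$\prod_{w\in A}\phi(w)=\prod_w\phi(w)^{m_w}$. Square roots of weights are taken
on a cover of $\Ts$. The indices of $n_i$ and $q_i$ are read modulo $r$.

\subsection{Orbifolds}

The coordinate functions $x,y,z$ on $\C^3$ have $\Ts$-weights
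$t_1^{-1},t_2^{-1},t_3^{-1}$.

\begin{definition}
For $m\in\{0,r\}$ put $l=r+1-m$ and
\[
  \Xc_m\coloneqq
  \left[\left\{(x_0,x,y,z)\in\C^4\ \middle|\ (x_0,x)\neq(0,0)\right\}/\C^*\right],
\]
where $\C^*$ acts with weights $(r,1,-l,-m)$. The torus $\Ts$ acts on $x,y,z$
as before and trivially on $x_0$.
\end{definition}

Thus $\Xc_m$ is the total space of $\Oc(-l)\oplus\Oc(-m)$ over the weighted
projective line $\Pb(r,1)$. It is covered by two charts. The chart $x_0\neq0$
is $\Xc$, because $(1,-l,-m)\equiv(1,-1,0)$ modulo $r$. The chart $x\neq0$ is
$\C^3$, with coordinates $x^{-r}x_0,\ x^ly,\ x^mz$ and tangent weights
\begin{equation}\label{eq:second_chart}
  t^{(m)}\coloneqq\left(t_1^{-r},\ t_1^{l}t_2,\ t_1^{m}t_3\right).
\end{equation}
These weights are multiplicatively independent, and their product is again
$\kappa$.

\subsection{Moduli Spaces and Virtual Structure}\label{sec:moduli}

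Let $\Wc$ be $\Xc$ or $\Xc_m$. It is open in a smooth projective orbifold
$\ov{\Wc}$, the projective completion of the above vector bundle. Let
$\hilb^\nb(\Wc)$ parametrize the $0$-dimensional closed substacks
$Z\subset\Wc$ with $h^0(\Oc(i)|_Z)=n_i$ for $0\leq i<r$. For $\Wc=\Xc$ this
is the Hilbert scheme of the introduction. We use the following standard facts.

\begin{enumerate}[(H1)]
\item The scheme $\hilb^\nb(\ov{\Wc})$ is projective \cite{OS03} and contains
$\hilb^\nb(\Wc)$ as an open subscheme. The spaces $H^0(\Oc_Z)$ form a vector
bundle $\Vc$ of rank $n_0$ on it.

\item It has a perfect obstruction theory with virtual tangent space
$R\mathrm{Hom}(I_Z,I_Z)_0[1]$ \cite{Zho18}. This theory comes from the Atiyah
class and is $\Ts$-equivariant, see \cite{Ric21,Kuh24}. We restrict it to
$\hilb^\nb(\Wc)$. The class of the virtual tangent space is
$\chi(\Oc,\Oc_Z)+\chi(\Oc_Z,\Oc)-\chi(\Oc_Z,\Oc_Z)$, which is additive under
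disjoint unions.

\item The $\Ts$-fixed $0$-dimensional subschemes of $\C^3$ correspond to plane
partitions $\pi\subset\Z_{\geq0}^3$. Their deformation and obstruction spaces
contain no trivial weight, and the virtual tangent character is
\cite[\S4]{MNOP06a}
\begin{equation}\label{eq:vertex}
\begin{gathered}
  T_\pi=V-\kappa\ov V-(1-t_1)(1-t_2)(1-t_3)V\ov V,\\
  V=\sum_{(i_1,i_2,i_3)\in\pi}t_1^{-i_1}t_2^{-i_2}t_3^{-i_3}.
\end{gathered}
\end{equation}
On $\Xc$ the fixed points are the same, the virtual tangent character is the
invariant part $T_\pi^{\mu_r}$, and $n_i$ is the number of boxes with
$i_1-i_2\equiv i$ modulo $r$.

\item On a quasi-projective $\Ts$-scheme $M$ with finitely many fixed points,
$\chi$ is defined by localization \cite{Tho92}. It is linear over the
characters of $\Ts$, and on sheaves with proper support it is the usual Euler
characteristic. Suppose that $M$ has an equivariant perfect obstruction theory
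with no trivial weights at the fixed points. Then, for every equivariant line
bundle $L$, virtual localization \cite{Qu18} gives
\[
  \chi(M,\Oc^\vir\otimes L)
  =\sum_{p\in M^\Ts}L|_p\prod_{w\in T^\vir_p}\frac{1}{1-w^{-1}}.
\]
\end{enumerate}

We now make the twist explicit. Put $d(\nb)=\sum_{i\in\Z/r}n_i(n_i-n_{i+1})$.
The $\mu_r$-invariant part of $(1-t_1)(1-t_2)V\ov V$ has rank $2d(\nb)$, so
\eqref{eq:vertex} gives
\[
  \det T_\pi^{\mu_r}=\kappa^{-n_0}\,t_3^{2d(\nb)}\,(\det V^{\mu_r})^2 .
\]
For $r=1$ we have $d=0$. For any $r$, adding $(1,\dots,1)$ to $\nb$ does not
change $d(\nb)$, and $(1,\dots,1)$ is the class of a point in the second chart
of $\Xc_m$. Hence the line bundle
\[
  \Kc_\vir^{1/2}\coloneqq\kappa^{n_0/2}\,t_3^{-d(\nb)}\,(\det\Vc)^{-1}
\]
restricts to $(\det T^\vir)^{-1/2}$ at every fixed point of $\hilb^\nb(\Wc)$.
By (H4), only these restrictions matter. We use this line bundle to define
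$\widehat{\Oc}^\vir$ and the series $\Zs(\Wc)$ as in the introduction.

\subsection{Invariants}

\subsubsection{Colored Vertex}

By (H3) and (H4),
\begin{equation}\label{eq:fixed_sum}
  \Zs_r=\Zs(\Xc)=\sum_\pi(-1)^{n_0(\pi)}\,\qb^{\nb(\pi)}\,\hat a(\pi),
  \qquad
  \hat a(\pi)\coloneqq\prod_{w\in T_\pi^{\mu_r}}\frac1{[w]}.
\end{equation}
A fixed point of $\hilb(\Xc_m)$ is a pair of plane partitions, one at the
origin of each chart. The virtual tangent characters add by (H2), so
\begin{equation}\label{eq:product}
  \Zs(\Xc_m)=\Zs_r(t;\qb)\cdot\Zs_1\left(t^{(m)};q\right).
\end{equation}

\begin{remark}
The sum \eqref{eq:fixed_sum} is the one set up in \cite[\S2.4.4]{Thi24} and
evaluated in that paper. The explicit twist of \cite[\S2.3.3]{Thi24} is written
without the character $t_3^{-d(\nb)}$. For $r\geq2$ this character is needed to
arrive at \eqref{eq:fixed_sum}, as the partition with one box shows.
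\end{remark}

\subsubsection{The Plethystic Side}

For a power series $\Gs$ in $\qb$ without constant term,
\[
  \pexp{\Gs}\coloneqq\exp\Big(\sum_{n\geq1}\tfrac1n\,\Gs(t^n;\qb^n)\Big),
\]
where $\kappa^{1/2}$ is also raised to the $n$-th power. In the theorem we
expand
\[
  \frac{1}{[\kappa^{1/2}q][\kappa^{1/2}q^{-1}]}
  =\frac{-q}{(1-\kappa^{1/2}q)(1-\kappa^{-1/2}q)}
\]
in powers of $q$. Put $\gamma=\kappa^{1/2}+\kappa^{-1/2}$ and
\begin{equation}\label{eq:a}
  \as(w)\coloneqq\frac{[\kappa/w]}{[w]}=-\kappa^{1/2}\,\frac{1-w/\kappa}{1-w},
  \qquad \as(0)=-\kappa^{1/2},\quad \as(\infty)=-\kappa^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:G}
The series $\Gs_r\coloneqq\Fs_r+\Fs_r^\col$ is given by
\[
  \Gs_r=\frac{\as(t_1^r)+\as(t_2^r)+\gamma+\as(t_3)\,C}
  {[\kappa^{1/2}q][\kappa^{1/2}q^{-1}]},
  \qquad C\coloneqq\sum_{i,j=0}^{r-1}\frac{q_{[0,i]}}{q_{[0,j]}}.
\]
\end{lemma}

\begin{proof}
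From \eqref{eq:a} we get $\as(w)\as(\kappa/w)=1$ and
\begin{equation}\label{eq:a_inverse}
  \as(w)+\as(w^{-1})+\gamma=0.
\end{equation}
The first fraction in $\Fs$ is
\[
  \as(t_1)\as(t_2)\as(t_3)=\as(t_1)+\as(t_2)+\as(t_3)+\gamma .
\]
Indeed, for fixed $t_3$ and $\kappa$, the two sides have the same residues at
their simple poles $t_1=1$ and $t_2=1$, and both tend to $\as(t_3)$ as
$t_1\to0,\infty$. Apply this identity to each summand of $\Fs_r$. The second
weight of one summand is inverse to the first weight of the next, so by
\eqref{eq:a_inverse} the sum telescopes to
$\as(t_1^r)+\as(t_2^r)+\gamma+r\,\as(t_3)$. Finally,
$C=r+\sum_{0<i\leq j<r}(q_{[i,j]}+q_{[i,j]}^{-1})$.
\end{proof}

\begin{definition}
The \textbf{error series} is
\[
  \Es_r(t;\qb)\coloneqq\log\Zs_r(t;\qb)-\sum_{n\geq1}\tfrac1n\,\Gs_r(t^n;\qb^n).
\]
\end{definition}

We treat $\kappa$ as a constant. That is, we work over $K=\C(\kappa^{1/2})$ and
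eliminate $t_3=\kappa/(t_1t_2)$. The coefficients of $\Es_r$ are then rational
functions on the torus $\operatorname{Spec}K[t_1^{\pm1},t_2^{\pm1}]$. All
statements about poles and limits are meant for each coefficient separately.

By \eqref{eq:vertex}, \eqref{eq:fixed_sum} and Lemma \ref{lem:G}, we have the
following \textbf{symmetries}. The series $\Es_r$ is invariant under the
simultaneous exchange $t_1\leftrightarrow t_2$, $q_i\leftrightarrow q_{-i}$.
The series $\Es_1$ is symmetric in $t_1,t_2,t_3$.

\section{Cancellation of Poles}\label{sec:poles}

\begin{lemma}\label{lem:denominators}
Let $f_1,\dots,f_p$ be regular functions on $\Wc$ of $\Ts$-weights
$w_1,\dots,w_p$, and assume that their common zero locus is proper. Then
\[
  \prod_{i=1}^p\prod_{k=1}^{n_0}(1-w_i^k)\cdot
  \chi\left(\hilb^\nb(\Wc),\widehat{\Oc}^\vir\right)
\]
is a Laurent polynomial in $t$ and $\kappa^{1/2}$.
\end{lemma}

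\begin{proof}
Multiplication by $f_i$ is an endomorphism of $\Vc$. The coefficients
$e_{i1},\dots,e_{in_0}$ of its characteristic polynomial are functions on
$\hilb^\nb(\Wc)$, and $e_{ik}$ has weight $w_i^k$. All the $e_{ik}$ vanish at
$Z$ if and only if every $f_i$ is nilpotent on $Z$, that is, if and only if $Z$
is supported on the common zero locus of the $f_i$. That locus is closed in
$\ov{\Wc}$, so this is a closed condition on the projective scheme
$\hilb^\nb(\ov{\Wc})$. Hence the zero scheme of the $e_{ik}$ is proper.

Let $\mathcal F$ be any equivariant coherent sheaf on $\hilb^\nb(\Wc)$. The
Koszul complex of the $e_{ik}$ on $\mathcal F$ has class
$\prod_{i,k}(1-w_i^k)\cdot[\mathcal F]$. Its cohomology sheaves are supported
on the zero scheme, so its Euler characteristic is a Laurent polynomial.
\end{proof}

\begin{proposition}\label{prop:poles}
\leavevmode
\begin{enumerate}[(a)]
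\item Every pole of $\Es_r$ lies along a divisor $t_i=\zeta$, where
$i\in\{1,2,3\}$ and $\zeta$ is a root of unity.
\item For $m\in\{0,r\}$, the series $\Es_r(t;\qb)+\Es_1(t^{(m)};q)$ has no pole
along any divisor $t_1=\zeta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), apply Lemma \ref{lem:denominators} to the functions $x^r,y^r,z$ on
$\Xc$. This treats $\Zs_r$, and hence $\log\Zs_r$, whose coefficients are
polynomials in those of $\Zs_r$. The poles of $\Gs_r(t^n;\qb^n)$ are visible in
Lemma \ref{lem:G}.

For (b), apply Lemma \ref{lem:denominators} to the functions
\[
  x^ly,\qquad x_0^ly^r,\qquad x^mz,\qquad x_0^mz^r
\]
on $\Xc_m$, whose common zero locus is the zero section $\Pb(r,1)$. Their
weights are inverse to $t_1^lt_2,\ t_2^r,\ t_1^mt_3,\ t_3^r$, and none of these
is constant on $t_1=\zeta$. By \eqref{eq:product}, the series
$\log\Zs_r(t;\qb)+\log\Zs_1(t^{(m)};q)$ has no pole along $t_1=\zeta$. By Lemma
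\ref{lem:G}, the only terms in the numerator of
$\Gs_r(t;\qb)+\Gs_1(t^{(m)};q)$ with such a pole are $\as(t_1^r)$ and
$\as(t_1^{-r})$. Their sum is constant by \eqref{eq:a_inverse}. The same holds
after raising all variables to the $n$-th power.
\end{proof}

\section{Equivariant Limit Computation}\label{sec:limit}

We study the limit
\begin{equation}\label{eq:limit}
  (t_1,t_2,t_3)\longmapsto(s^{-1}t_1,\ st_2,\ t_3),\qquad s\to0 .
\end{equation}
Accordingly, we grade characters by $\deg t_1=-1$, $\deg t_2=1$, $\deg t_3=0$,
and write $\dg{A}{k}$ for the degree $k$ part of $A$. A weight is
$\mu_r$-invariant if and only if $r$ divides its degree. The weights of degree
$0$ are the monomials in
\[
  u\coloneqq t_3,\qquad v\coloneqq(t_1t_2)^{-1}.
\]
Note that $\kappa=u/v$. We also put $c\coloneqq u/(1-u)$.

\subsection{Macdonald Polynomials}\label{sec:macdonald}

Our $(u,v)$ are the parameters $(q,t)$ of \cite[Chapter VI]{Mac95}. For a
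character $A$ which contains neither $1$ nor $\kappa$, put
\[
  \Phi(A)\coloneqq\prod_{w\in A}\frac{1-w/\kappa}{1-w}.
\]
Write $\nu\prec\lambda$ if $\lambda_1\geq\nu_1\geq\lambda_2\geq\nu_2\geq\cdots$.
Macdonald's constants \cite[VI, (6.19) and (6.24)]{Mac95} are
$b_\lambda=\Phi(B_\lambda)$ and $\psi_{\lambda/\nu}=\Phi(\Psi_{\lambda/\nu})$,
where
\begin{equation}\label{eq:boxes}
\begin{aligned}
  B_\lambda&=\sum_{\square\in\lambda}
    u^{\arm_\lambda(\square)+1}\,v^{\leg_\lambda(\square)},\\
  \Psi_{\lambda/\nu}&=\sum_{\square}
    \left(u^{\arm_\nu(\square)+1}-u^{\arm_\lambda(\square)+1}\right)
    v^{\leg_\lambda(\square)}.
\end{aligned}
\end{equation}
The second sum runs over the boxes of those columns which have the same length
in $\lambda$ and $\nu$. The columns of common length $j$ are those numbered
$\lambda_{j+1}+1,\dots,\nu_j$. Summing geometric series along each row $i$
therefore gives
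\begin{equation}\label{eq:rows}
\begin{aligned}
  B_\lambda&=c\sum_{1\leq i\leq j}v^{j-i}\,u^{\lambda_i}
    \left(u^{-\lambda_j}-u^{-\lambda_{j+1}}\right),\\
  \Psi_{\lambda/\nu}&=c\sum_{1\leq i\leq j}v^{j-i}
    \left(u^{\nu_i}-u^{\lambda_i}\right)
    \left(u^{-\nu_j}-u^{-\lambda_{j+1}}\right).
\end{aligned}
\end{equation}
The tableau formula and the Cauchy identity
\cite[VI, (7.13$'$) and (4.13)]{Mac95} state that
\begin{gather}
  P_\lambda(\alpha_0,\alpha_1,\dots)
  =\sum_{\lambda=\lambda^0\succ\lambda^1\succ\cdots}\ \prod_{i\geq0}
  \psi_{\lambda^i/\lambda^{i+1}}\,\alpha_i^{|\lambda^i|-|\lambda^{i+1}|},
  \label{eq:tableau}\\
  \sum_\lambda b_\lambda P_\lambda(\alpha)P_\lambda(\beta)
  =\pexp{\frac{1-v}{1-u}\sum_{i,j}\alpha_i\beta_j},\label{eq:cauchy}
\end{gather}
where the chains in \eqref{eq:tableau} are eventually empty.

\subsection{Slicing the Vertex}

Let $h_{ij}$ be the height of a plane partition $\pi$ over
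$(i,j)\in\Z_{\geq0}^2$. Its slices are the partitions
\[
  \lambda^{k}=(h_{k,0},h_{k+1,1},\dots),\qquad
  \lambda^{-k}=(h_{0,k},h_{1,k+1},\dots),\qquad k\geq0 .
\]
The slice $\lambda^k$ consists of the boxes of degree $k$, and these have color
$k$ modulo $r$. For $k\neq0$ let $k'=k-\sgn(k)$. Slicing identifies plane
partitions with the sequences $(\lambda^k)_{k\in\Z}$, almost all empty, such
that $\lambda^k\prec\lambda^{k'}$ for all $k\neq0$. Put
\[
  M_\pi\coloneqq B_{\lambda^0}+\sum_{k\neq0}\Psi_{\lambda^{k'}/\lambda^k}.
\]
By \eqref{eq:boxes}, $M_\pi$ has rank $|\lambda^0|$ and lies in $u\Z[u,v]$. In
particular it contains neither $1$ nor $\kappa$.

\begin{lemma}\label{lem:degree_zero}
We have $\dg{T_\pi}{0}=M_\pi-\kappa\ov{M}_\pi$.
\end{lemma}

\begin{proof}
Write $A^\sharp=A+v^{-1}\ov A$. Since $\ov c=1/(u-1)$, we have
\[
  cA-\kappa\,\ov{cA}=cA^\sharp,\qquad (v^{-1}\ov A)^\sharp=A^\sharp,
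  \qquad -(1-u)\,c\,\ov c=c .
\]
Choose $n\geq1$ such that $h_{ij}=0$ whenever $\max(i,j)\geq n$. For
$|k|\leq n$, encode $\lambda^k$ by the monomials
$\xi_i=u^{-\lambda^k_i}v^{i-1}$ with $1\leq i\leq n-|k|$, and put
$X_k=\sum_i\xi_i$ and $S_k=\sum_{i<j}\xi_i\ov\xi_j$. We show that both sides of
the lemma equal $cY^\sharp$, where
\[
  Y=\sum_{|k|\leq n}X_k\ov X_k-\sum_{0<|k|\leq n}X_k\ov X_{k'}-v^{-n}X_0 .
\]

We begin with the right-hand side. Let the $\xi_i$ encode $\lambda^{k'}$ and
the $\eta_i$ encode $\lambda^k$. By \eqref{eq:rows},
\begin{align*}
  c^{-1}\Psi_{\lambda^{k'}/\lambda^k}
  &=\sum_{1\leq i\leq j\leq n-|k|}(\ov\eta_i-\ov\xi_i)(\eta_j-v^{-1}\xi_{j+1})\\
  &=(X_k\ov X_k-S_k)+v^{-1}\ov S_{k'}
    -\sum_{i\leq j}\ov\xi_i\eta_j-v^{-1}\sum_{i<j}\ov\eta_i\xi_j .
\end{align*}
In the same way,
$c^{-1}B_{\lambda^0}=(X_0\ov X_0-S_0)-v^{-1}\ov S_0-v^{n-1}\ov X_0$. Under
$\sharp$ we may replace each term $v^{-1}\ov A$ by $A$, so
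\begin{align*}
  (c^{-1}\Psi_{\lambda^{k'}/\lambda^k})^\sharp
    &=(X_k\ov X_k-X_k\ov X_{k'}+S_{k'}-S_k)^\sharp,\\
  (c^{-1}B_{\lambda^0})^\sharp&=(X_0\ov X_0-v^{-n}X_0-2S_0)^\sharp .
\end{align*}
When we add these, the $S_k$ cancel, because $S_{\pm n}=0$. The result is
$Y^\sharp$.

For the left-hand side, put $D=(1-t_1)(1-t_2)=1+v^{-1}-t_1-t_2$ and
\[
  H=\sum_{0\leq i,j<n}t_1^{-i}t_2^{-j}u^{-h_{ij}}
   =X_0+\sum_{0<k<n}\left(t_1^{-k}X_k+t_2^{-k}X_{-k}\right).
\]
Let $J$ be the same sum for the empty plane partition. Then $V=c(H-J)$, and
\eqref{eq:vertex} becomes
\[
  c^{-1}T_\pi=DH\ov H+\left(H-HD\ov J\right)^\sharp+\left(JD\ov J-J^\sharp\right),
\]
where we used $v^{-1}\ov D=D$. The characters $H$ and $J$ have degrees strictly
between $-n$ and $n$, and $D\ov J=(1-t_1^n)(1-t_2^n)$ equals $1+v^{-n}$ up to
terms of degree $\pm n$. So the second term has degree $0$ part
$-(v^{-n}X_0)^\sharp$. The third has degree $0$ part
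$v^{-n}\dg J0-v^{-1}\dg{\ov J}0$, which vanishes because
$\dg J0=1+v+\dots+v^{n-1}$. Finally, multiplying out gives
\[
  \dg{DH\ov H}{0}=(1+v^{-1})\sum_{|k|\leq n}X_k\ov X_k
  -\sum_{0<|k|\leq n}\left(X_k\ov X_{k'}+v^{-1}\ov X_kX_{k'}\right).
\]
The total is again $Y^\sharp$.
\end{proof}

In nonzero degrees we use instead that $T_\pi=Q-\kappa\ov Q$, where
\[
  Q=V+(t_1+t_2+t_3-1)V\ov V .
\]
Together with Lemma \ref{lem:degree_zero}, this gives
\begin{equation}\label{eq:split}
  \hat a(\pi)=\prod_{w\in M_\pi}\as(w)\cdot
  \prod_{0\neq k\in r\Z}\ \prod_{w\in\dg Qk}\as(w).
\end{equation}
We first deduce a vanishing which goes back to \cite{MNOP06b}.

\begin{corollary}\label{cor:vanishing}
The series $\Es_1$ vanishes along $t_1t_2=1$.
\end{corollary}

\begin{proof}
Consider \eqref{eq:split} along the divisor $v=1$. A factor $\as(w)$ can have a
pole there only if $w$ is a power of $v$, and no such $w$ occurs. It has a zero
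there if and only if $w=uv^j$ for some $j$. Since
$\arm_\nu\leq\arm_\lambda$, formula \eqref{eq:boxes} shows that these weights
have nonnegative multiplicity in $M_\pi$. If $\pi\neq\emptyset$, one of them
occurs in $B_{\lambda^0}$. So $\hat a(\pi)$ vanishes along $v=1$ for all
$\pi\neq\emptyset$, and hence so does $\log\Zs_1$. Each $\Gs_1(t^n;q^n)$
vanishes there as well, because $\Gs_1=\Fs$ contains the factor $[t_1t_2]$.
\end{proof}

\subsection{The Limit of the Generating Series}

\begin{proposition}\label{prop:limit}
The series $\Es_r(s^{-1}t_1,st_2,t_3;\qb)$ tends to $0$ as $s\to0$ and as
$s\to\infty$.
\end{proposition}

\begin{proof}
The symmetry of $\Es_r$ exchanges the two limits, so we only treat
\eqref{eq:limit}. The first product in \eqref{eq:split} does not depend on $s$
and equals $(-\kappa^{1/2})^{|\lambda^0|}\Phi(M_\pi)$. For $w$ of degree
$k\neq0$, the factor $\as(w)$ tends to $(-\kappa^{1/2})^{\sgn k}$. At
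$t=(s^{-1},s,1)$ the character $Q-V$ becomes $(s+s^{-1})V\ov V$, which is
invariant under $s\mapsto s^{-1}$. Therefore
\[
  \rk\dg Qk-\rk\dg Q{-k}=|\lambda^k|-|\lambda^{-k}| ,
\]
and $\hat a(\pi)$ tends to $(-\kappa^{1/2})^{\ind(\pi)}\Phi(M_\pi)$, where
\[
  \ind(\pi)=\sum_{k\in r\Z,\ k\geq0}|\lambda^k|-\sum_{k\in r\Z,\ k<0}|\lambda^k|.
\]
As $\ind(\pi)\equiv n_0(\pi)$ modulo $2$, the signs in \eqref{eq:fixed_sum}
cancel. We get
\[
  \lim_{s\to0}\Zs_r=\sum_\pi b_{\lambda^0}
  \prod_{k\neq0}\psi_{\lambda^{k'}/\lambda^k}\prod_{k\in\Z}p_k^{|\lambda^k|},
  \qquad
  p_k=\begin{cases}
    \kappa^{1/2}q_0,& k\in r\Z,\ k\geq0,\\
    \kappa^{-1/2}q_0,& k\in r\Z,\ k<0,\\
    q_k,& k\notin r\Z.
  \end{cases}
\]
For $i,j\geq0$ put $\alpha_i=p_0p_1\cdots p_i$ and
$\beta_j=p_{-1}\cdots p_{-j}$, with $\beta_0=1$. Then
\[
  \prod_{k\in\Z}p_k^{|\lambda^k|}
  =\prod_{i\geq0}\alpha_i^{|\lambda^i|-|\lambda^{i+1}|}
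   \prod_{j\geq0}\beta_j^{|\lambda^{-j}|-|\lambda^{-j-1}|}.
\]
By \eqref{eq:tableau}, the limit of $\Zs_r$ is therefore the left-hand side of
\eqref{eq:cauchy}. We have $\frac{1-v}{1-u}=-\kappa^{-1/2}\as(t_3)$ and
\[
  \sum_{i\geq0}\alpha_i=\frac{\kappa^{1/2}}{1-\kappa^{1/2}q}\sum_{i=0}^{r-1}q_{[0,i]},
  \qquad
  \sum_{j\geq0}\beta_j=\frac{1}{1-\kappa^{-1/2}q}\sum_{j=0}^{r-1}\frac{q}{q_{[0,j]}}.
\]
Hence
\[
  \lim_{s\to0}\Zs_r
  =\pexp{\frac{\as(t_3)\,C}{[\kappa^{1/2}q][\kappa^{1/2}q^{-1}]}}.
\]
By Lemma \ref{lem:G} this is also the limit of $\pexp{\Gs_r}$, since
$\as(\infty)+\as(0)+\gamma=0$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

We use the rigidity principle of \cite{NO16,Oko17} in the following form.

\begin{lemma}\label{lem:rigidity}
If $\Es_r$ has no pole along any divisor $t_1=\zeta$, then $\Es_r=0$.
\end{lemma}

\begin{proof}
By symmetry, $\Es_r$ has no pole along any $t_2=\zeta$ either. By Proposition
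\ref{prop:poles}(a), its denominators then involve only $t_3$. So each
coefficient of $\Es_r(s^{-1}t_1,st_2,t_3;\qb)$ is a Laurent polynomial in $s$.
It tends to $0$ at $s=0$ and $s=\infty$ by Proposition \ref{prop:limit}, and is
therefore zero.
\end{proof}

\subsection{Nekrasov's Formula}

\begin{proposition}\label{prop:nekrasov}
We have $\Es_1=0$.
\end{proposition}

\begin{proof}
Let $E(t_1,t_2)\in K(t_1,t_2)$ be a coefficient of $\Es_1$. By Proposition
\ref{prop:poles}(a), there is an $N\geq1$ such that
\begin{equation}\label{eq:E}
  E=\frac{f}{\left((1-t_1^N)(1-t_2^N)(1-t_3^N)\right)^N},
  \qquad f\in K[t_1^{\pm1},t_2^{\pm1}].
\end{equation}
By Lemma \ref{lem:rigidity}, it suffices to rule out a pole along $t_1=\zeta$
for each $\zeta$ with $\zeta^N=1$.

Suppose there is such a pole, of order $e\geq1$, and consider its leading
coefficient
\[
  R(t_2)\coloneqq\left.(t_1-\zeta)^eE\right|_{t_1=\zeta}\neq0 .
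\]
By Proposition \ref{prop:limit} and the symmetry of $\Es_1$, the function $E$
tends to $0$ as $t_2\to0,\infty$ with $t_1$ fixed. This says that all exponents
of $t_2$ in $f$ lie strictly between $-N^2$ and $N^2$. That remains true after
dividing $f$ by a power of $t_1-\zeta$ and setting $t_1=\zeta$. Hence
\begin{equation}\label{eq:R_ends}
  R(0)=R(\infty)=0 .
\end{equation}

\emph{Step 1: shear invariance.} Let $\sigma(t)=(t_1,t_1t_2,t_3/t_1)$. This
automorphism preserves $\kappa$ and each divisor $t_1=\zeta$. For $r=1$,
formula \eqref{eq:second_chart} gives
\[
  \sigma(t)^{(1)}=(t_1^{-1},\,t_1^2t_2,\,t_3)=t^{(0)} .
\]
Apply Proposition \ref{prop:poles}(b) with $m=1$ at $\sigma(t)$ and with $m=0$
at $t$, and subtract. We find that $E\circ\sigma-E$ has no pole along
$t_1=\zeta$. Iterating, we obtain for all $k\geq1$ that
\begin{equation}\label{eq:shear}
  E(t_1,t_1^kt_2)-E(t_1,t_2)\quad\text{has no pole along any }t_1=\zeta .
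\end{equation}

\emph{Step 2: all poles are simple.} Take $k=N$ in \eqref{eq:shear}. Since
$t_1^N-1$ has a simple zero at $\zeta$, Taylor expansion gives
\[
  E(t_1,t_1^Nt_2)-E(t_1,t_2)
  =\frac{(t_1^N-1)\,t_2R'(t_2)+O\left((t_1-\zeta)^2\right)}{(t_1-\zeta)^e}.
\]
If $e\geq2$, this forces $R'=0$, and then $R=0$ by \eqref{eq:R_ends}, a
contradiction. So $e=1$. This applies to every $\zeta$, and by symmetry also to
the poles in $t_2$ and $t_3$.

\emph{Step 3: the double residues vanish.} By Step 2, the function
\[
  g(t_1,t_2)\coloneqq(1-t_1^N)(1-t_2^N)\,E
\]
has denominator dividing $1-t_3^N$. As $\kappa$ is not a root of unity, $g$ is
regular at every pair of roots of unity. Fix a primitive $N$-th root of unity
$\omega$, and put $g_{i,j}=g(\omega^i,\omega^j)$ for $(i,j)\in\Z^2$. Then
\[
  g_{i,j}=g_{j,i},\qquad g_{i,i+j}=g_{i,j},\qquad g_{i,-i}=0 .
\]
The first equation is the symmetry of $E$. For the second, multiply
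\eqref{eq:shear} with $k=1$ by $(1-t_1^N)(1-t_2^N)$ and set $t_1=\omega^i$.
This gives $g(\omega^i,\omega^it_2)=g(\omega^i,t_2)$. The third is Corollary
\ref{cor:vanishing}.

The maps $(i,j)\mapsto(j,i)$ and $(i,j)\mapsto(i,i+j)$ generate
$\mathrm{GL}_2(\Z)$. By the Euclidean algorithm, the orbit of $(i,j)$ contains
$(\delta,-\delta)$, where $\delta=\gcd(i,j)$. Hence all $g_{i,j}$ vanish.

\emph{Step 4: conclusion.} The function $R$ is a constant multiple of
$g(\zeta,t_2)/(1-t_2^N)$, so by Step 3 it has no pole where $t_2^N=1$. By the
symmetry of $E$, it is invariant under $t_2\mapsto t_3=\kappa/(\zeta t_2)$, so
it has no pole where $t_3^N=1$ either. By \eqref{eq:E}, $R$ is then a Laurent
polynomial, and \eqref{eq:R_ends} gives $R=0$. This contradiction shows that
$E$ has no pole along $t_1=\zeta$.
\end{proof}

\subsection{Orbifold Computation}

\begin{theorem}\label{thm:main}
For every $r\geq1$, the $\Ts$-equivariant K-theoretic degree $0$ DT series of
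$[\C^2/\mu_r]\times\C$ is
\[
  \Zs_r(t;q_0,\dots,q_{r-1})=\pexp{\Fs_r+\Fs_r^\col}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:nekrasov} we have $\Es_1=0$. Proposition
\ref{prop:poles}(b) then says that $\Es_r$ has no pole along any divisor
$t_1=\zeta$. By Lemma \ref{lem:rigidity}, $\Es_r=0$.
\end{proof}

\end{document}
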